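# Local fractal von Neumann entropy and the entanglement of fractons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the *fractal von Neumann entropy* $\mathcal S_h$ governs the reduced density matrices of fractons in two dimensions. We take anyons with any real statistics parameter $\nu=2-h>0$ in the lowest Landau level of a sphere with $G$ one-particle states. For every state, pure or mixed, the entropy of a region $A$ is at most $G\int_A\mathcal S_h(n)+o(G)$, where $n$ is the local occupation number. For every profile $n$ some states attain the bound in all regions at once, and thermal states do so for their own profile. The entanglement entropy of a random pure state is the smaller of the bounds for $A$ and its complement. For integer $\nu$ the results apply to the quasihole states of the Laughlin liquid.

---

In Ref. [1], da Cruz assigns to the universal class $h$ of fractons the **fractal von Neumann entropy** per state

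$$
\mathcal S_h(n)=[1+(h-1)n]\ln\frac{1+(h-1)n}{n}-[1+(h-2)n]\ln\frac{1+(h-2)n}{n}\tag{1}
$$

and the **fractal distribution function**

$$
n=\frac1{\mathcal Y-h},\qquad \xi=(\mathcal Y-1)^{h-1}(\mathcal Y-2)^{2-h}.\tag{2}
$$

We set Boltzmann's constant to one. These are the entropy and distribution of Haldane and Wu [2] with exclusion parameter $\nu=2-h$. Following Rajagopal [3], Ref. [1] obtains Eq. (1) from $-\mathrm{Tr}\,\rho\ln\rho$ with postulated weights and probabilities for a homogeneous system. The same entropy was later proposed as a measure of entanglement [4]. Here we derive it from the wave functions of braiding particles, as the sharp bound on the entropy of any region of space.

We allow every real $\nu>0$, which includes all the classes $1\le h<2$. A point of the sphere $S^2$ is represented by a unit spinor $x=(x^1,x^2)$, with a fixed measurable choice of phases. We write $[x,y]=x^1y^2-x^2y^1$ and use the distance $d(x,y)=|[x,y]|\le1$. The area measure $dx$ has total mass one, and $|A|$ is the area of $A$. The lowest Landau level states of $N$ fractons [5,6] form the space $\mathcal H$ of functions

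$$
\Psi=FJ,\qquad J=\prod_{i<j}d(x_i,x_j)^{\nu-q}\,[x_i,x_j]^{q},\tag{3}
$$

with the $L^2$ norm. Here $F$ is a symmetric polynomial, homogeneous of degree $M$ in each spinor.

The multivalued function $F\prod[x_i,x_j]^\nu$ has exchange phase $e^{i\pi\nu}$. Equation (3) is its single-valued form, with the flux attached to bosons ($q$ even) or fermions ($q$ odd). The integer $q$ is arbitrary and fixed. For integer $\nu=q$ we have the Laughlin states with $M$ quasiholes [7]. The number of one-particle states and the dimension are

$$
G=M+\nu(N-1)+1,\qquad \dim\mathcal H=\binom{N+M}{N}=\binom{G+(N-1)(h-1)}{N},\tag{4}
$$

so the dimension is the statistical weight of Ref. [1].

A *region* is a Borel set $A\subset S^2$ whose boundary lies in finitely many regular compact $C^1$ arcs. The whole sphere is allowed, and $B$ denotes the complement of $A$. The map $\Psi\mapsto\bigoplus_r\binom Nr^{1/2}\Psi|_{A^r\times B^{N-r}}$ embeds $\mathcal H$ isometrically in the tensor product of the Fock spaces of $A$ and $B$. Each density matrix $\rho$ on $\mathcal H$ therefore has a reduced density matrix $\rho_A$, with entropy $S(\rho_A)=-\mathrm{Tr}\,\rho_A\ln\rho_A$.

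The occupation number $n_\rho(x)$ is the mean particle density divided by $G$. Limits are taken as $G\to\infty$ with $N/G\to\bar n\in(0,1/\nu)$, and densities converge weakly. We put

$$
\sigma_n(A)=\int_A\mathcal S_h(n(x))\,dx,\qquad f(\chi)=-\nu\chi-\ln(1-e^{-\chi}).\tag{5}
$$

**Theorem 1.** *Let $A$ be a region and $\chi>0$ a smooth function on $S^2$. For large $G$, every state satisfies*

$$
S(\rho_A)\le G\int_{S^2}\chi\,dx+G\int_Af(\chi)\,n_\rho\,dx+CG^{7/8},\tag{6}
$$

*where $C$ depends only on $\nu,q,A,\chi$. If $n_\rho$ converges, its limit is a function $n\le1/\nu$, and*

$$
\limsup S(\rho_A)/G\le\sigma_n(A).\tag{7}
$$

We call a sequence of states *saturating for $n$* if $n_\rho\to n$ and $S(\rho)/G\to\sigma_n(S^2)$. We apply the same term to subspaces through their normalized projectors.

**Theorem 2.** *Every measurable $n$ with $0\le n\le1/\nu$ and $\int n\,dx=\bar n$ has saturating subspaces. Every saturating sequence of states obeys $S(\rho_A)/G\to\sigma_n(A)$ in every region.*

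**Theorem 3.** *Let $\Psi$ be a Haar-random unit vector in a subspace saturating for $n$, with reduced density matrix $\Psi_A$. Then, in probability, $n_\Psi\to n$ and*

$$
S(\Psi_A)/G\to\min\{\sigma_n(A),\sigma_n(B)\}.\tag{8}
$$

The space $\mathcal H$ does not factorize over regions, so the counting (4) does not give these results. Instead we show that $\rho_A$ lies almost entirely in an explicit subspace of the right dimension. Below, $G$ is large and $C$ denotes constants independent of $G$ and of the state. Note that $N,M\le CG$.

We begin with a **variational form** of Eq. (1). On $(0,1/\nu)$ we have $\mathcal S_h''=-1/[n(1-\nu n)(1+(1-\nu)n)]$, so $\mathcal S_h$ is strictly concave. It vanishes at both ends, and differentiation gives

$$
\mathcal S_h(n)=\inf_{\chi>0}\{\chi+nf(\chi)\},\qquad\text{with optimum}\quad e^{-\chi}=\Theta=\frac{1-\nu n}{1+(1-\nu)n}=\frac{\mathcal Y-2}{\mathcal Y-1}.\tag{9}
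$$

This $\Theta$ is the single-particle partition function of Ref. [1], and $\mathcal S_h'(n)=f(\chi)=\ln\xi$. For a finite positive measure $\mu$ it follows that

$$
\inf_{\chi>0\ \mathrm{smooth}}\left\{\int\chi\,dx+\int f(\chi)\,d\mu\right\}=
\begin{cases}\sigma_n(S^2),&\mu=n\,dx,\ n\le1/\nu,\\ -\infty,&\text{otherwise.}\end{cases}\tag{10}
$$

In the first case, truncate the optimizer to $[\epsilon,1/\epsilon]$, smooth it, and let $\epsilon\to0$. In the second, some smooth $\psi>0$ has $\int\psi\,dx<\nu\int\psi\,d\mu$, and we take $\chi=\lambda\psi$ with $\lambda\to\infty$.

Equation (7) now follows from Eq. (6). Taking $A=S^2$ and using $S\ge0$ shows that the limiting measure has a density $n\le1/\nu$. It gives no mass to $\partial A$, so we may pass to the limit in Eq. (6) and apply Eq. (10) to $n1_A$.

To prove Eq. (6) we use a **smoothed Coulomb kernel**. The Laplacian of the unit sphere satisfies $\Delta\ln d(\cdot,y)=\frac12(\delta_y-1)$. With $\tau=G^{-1/4}$ and $\theta$ the angle between $x$ and $y$, define

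$$
\kappa(x,y)=e^{2\tau\Delta}\ln d(x,y)=-\frac12-\sum_{l\ge1}\frac{2l+1}{2l(l+1)}\,e^{-2\tau l(l+1)}P_l(\cos\theta).\tag{11}
$$

The heat kernel is positive and at most $C/\tau$ at times $\tau$ and $2\tau$. Also $\partial_s e^{s\Delta}\ln d\ge-\frac12$, $|P_l|\le1$ and $|\partial_\theta P_l|\le l$. Hence

$$
\ln d\le\kappa+\tau,\qquad|\kappa|\le C\ln G,\qquad|\nabla\kappa|\le CG^{1/8},\qquad\int\kappa\,dy=\int\ln d\,dy=-\tfrac12 .\tag{12}
$$

We identify a configuration of particles with its counting measure. For measures $\alpha,\alpha'$ put $U_\alpha=\int\kappa(\cdot,y)\,d\alpha(y)$ and $I(\alpha,\alpha')=\int U_\alpha\,d\alpha'$. By Eq. (11), $\|\alpha\|^2=-I(\alpha,\alpha)$ is nonnegative when $\alpha$ has total mass zero.

Suppose that $\alpha$ is the difference of two positive measures of equal mass at most $N$. For smooth $\psi$ we have $\int\psi\,d\alpha=2\int U_\alpha\Delta\psi\,dx+O(G\tau)$. Since $U_\alpha$ has mean zero, its $L^1$ norm is at most $2\sup U_\alpha$. This fact and the Cauchy–Schwarz inequality for $\|\cdot\|$ give

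$$
\left|\int\psi\,d\alpha\right|\le C_\psi\left(G^{3/4}+\min\{\sup U_\alpha,\|\alpha\|\}\right).\tag{13}
$$

Every normalized $\Psi=FJ$ obeys **two a priori estimates**. The first is

$$
\ln|F(x)|\le-\tfrac\nu2I(x,x)+CG^{7/4},\qquad\ln|J(x)|\le\tfrac\nu2I(x,x)+CG^{7/4}\tag{14}
$$

for every configuration $x$. The bound on $J$ follows from Eq. (12). For $F$, let $E$ apply $e^{\tau\Delta}$ in all $N$ variables. In each variable $F$ is a product of $M$ linear factors, so $\ln|F|\le E\ln|F|+NM\tau/2$. Moreover $E\ln|J|=\frac\nu2I(x,x)+O(G\ln G)$. Jensen's inequality gives $E\ln|\Psi|\le\frac12\ln E|\Psi|^2\le\frac N2\ln(C/\tau)$. Together these prove Eq. (14).

For the second estimate, let $\Gamma_\delta$ be the set of points within distance $\delta$ of $\partial A$. Fix all particles but one, and give that one a stereographic coordinate $\zeta$ centered at any point. The function $(1+|\zeta|^2)^{G-1}|\Psi|^2$ is subharmonic. Thus $|\Psi|^2$ is at most $C$ times its average over a cap of radius $G^{-1/2}$.

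Such a cap meets $\Gamma_\delta$ in area at most $C\delta G^{-1/2}$. Therefore $\int_{\Gamma_\delta}|\Psi|^2dx_i\le C\delta G^{1/2}\int|\Psi|^2dx_i$. Applying this in $j$ variables in turn, we find

$$
\mathrm{Prob}\{\text{at least } j\text{ particles in }\Gamma_\delta\}\le\binom Nj(C\delta G^{1/2})^j\le\left(C\delta G^{3/2}/j\right)^j.\tag{15}
$$

Next we **decouple the two sides of the cut**. Let $z=(z_1,\dots,z_r)$ be the particles in $A$ and $y$ those in $B$. With $Q_z(x)=\prod_i[z_i,x]$ we have

$$
J(z,y)=J(z)J(y)X(z,y),\qquad X(z,y)=\prod_l|Q_z(y_l)|^{\nu-q}Q_z(y_l)^q .\tag{16}
$$

**Lemma 1.** *For every $L\ge\ln G$ there are at most $\exp(CG^{3/4}L^2)$ disjoint, permutation-invariant Borel sets of configurations in $A$, called cells, each with a fixed particle number, with two properties. In every state, the probability that $z$ lies in no cell is at most $Ce^{-2L}$. If $z,z'$ lie in the same cell, then for all $y$ in $B$*

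$$
|X(z',y)/X(z,y)-1|\le Ce^{-2L}.\tag{17}
$$

*The constant $C$ does not depend on $L$.*

*Proof.* If $\partial A$ is empty there is nothing to prove. Otherwise take $\delta=G^{-3/4}$. Discard the configurations with at least $C_1G^{3/4}+2L$ particles in $\Gamma_\delta$, and those with a particle within $e^{-4L}$ of $\partial A$. By Eq. (15), with $C_1$ large, they have probability at most $Ce^{-2L}$.

We define the cells by recording finitely many data. Record $r$, and the unordered list of spinors of the particles in $A\cap\Gamma_\delta$, each to accuracy $e^{-9L}$. This determines their contribution to $Q_z$ on $\partial A$ with relative error at most $CNe^{-5L}\le Ce^{-4L}$.

For the product $Q'$ over the other $r'$ particles we use a multipole expansion, as in Ref. [8]. Cover $\partial A$ by $CG^{3/4}$ caps of radius $\delta/4$ with centers $a\in\partial A$. A point of such a cap is $x=\lambda(a+\zeta a^\perp)$, where $a^\perp$ is a unit spinor orthogonal to $a$ and $|\zeta|\le\delta/2$. Then

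$$
Q'(x)=\lambda^{r'}Q'(a)\exp\left\{-\sum_{p\ge1}\frac{(-\zeta/\delta)^p}{p}\sum_i\gamma_i^{\,p}\right\},\qquad\gamma_i=\delta\,\frac{[z_i,a^\perp]}{[z_i,a]},\quad|\gamma_i|\le1 .
$$

Record $\ln Q'(a)$ and the sums $\sum_i\gamma_i^p$ for $p\le8L$, to accuracy $e^{-4L}$. The remaining terms contribute at most $CN2^{-8L}\le Ce^{-4L}$.

There are at most $CG^{3/4}L$ records, each with at most $e^{CL}$ values. This bounds the number of cells. Within a cell, $|Q_{z'}/Q_z-1|\le e^{-3L}$ on $\partial A$. The ratio is a rational function with poles only in the interior of $A$, so the maximum principle extends this bound to $B$. Multiplying at most $N\le Ce^L$ factors gives Eq. (17). ∎

Choose a point $z_b$ in each cell $b$, and replace $X(z,y)$ by $X(z_b,y)$ there. For each $y$, the resulting function of $z\in b$ equals $J(z)$ times a symmetric polynomial of degree $M$ in each spinor. These polynomials form a space of dimension $\binom{r+M}{r}\le e^{CG}$. Hence there are projections $R_L$ on the Fock space of $A$, independent of the state, with

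$$
\ln\mathrm{rank}\,R_L\le CG+CG^{3/4}L^2,\qquad\mathrm{Tr}\,\rho_A(1-R_L)\le Ce^{-2L}.\tag{18}
$$

Here and below, a bound on such a trace passes from pure states to mixed states by linearity.

To obtain the sharp coefficient of $G$, we need a **basis adapted to the cell**. Let $1\le r\le N$, let $\mu$ be a positive measure of mass $r$, and let $\chi\ge0$ be smooth with mean $\bar\chi$. Put

$$
t=G^{7/8},\qquad\phi=U_\mu+t(\chi-\bar\chi).
$$

Choose nodes $w_0,\dots,w_r\in S^2$ that maximize $\prod_{k<l}d(w_k,w_l)\prod_ke^{-\phi(w_k)}$. These are weighted Fekete points [9]. Write $w$ for the configuration $(w_1,\dots,w_r)$, and let $W_k(x)=\prod_{l\ne k}[w_l,x]$, so that $W_0=Q_w$. Lagrange interpolation gives

$$
Q_z=\sum_{k=0}^ru_k(z)W_k,\qquad u_k(z)=\frac{Q_z(w_k)}{W_k(w_k)} .
$$

By the fundamental theorem on symmetric functions, $F(\cdot,y)$ is a form of degree $M$ in the coefficients of $Q_z$. It thus has a unique expansion

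$$
F(z,y)=\sum_{m_0+\dots+m_r=M}c_m(y)\,u(z)^m,\qquad u^m=\prod_ku_k^{m_k}.\tag{19}
$$

We also write $m$ for the measure $\sum_km_k\delta_{w_k}$.

**Lemma 2.** *For every normalized $\Psi$, every $m$, and all configurations $z,y$ of $r$ and $N-r$ points of the sphere,*

$$
\begin{aligned}\ln|c_m(y)u(z)^mJ(z,y)|\le{}&I(z-\mu,m+\nu\mu)-\tfrac\nu2\|z-\mu\|^2+\nu I(z-w,y)\\&-t\int(\chi-\bar\chi)\,d(m+\nu w)+CG^{7/4},\end{aligned}\tag{20}
$$

$$
\sup U_{z-w}\le\sup U_{z-\mu}+t\bar\chi+CG^{3/4}.\tag{21}
$$

*Proof.* By the choice of nodes, $|W_k|e^{-\phi}$ is maximal at $w_k$. Its logarithm has mean zero, so $\ln|W_k(w_k)|\ge\phi(w_k)$. Using Eq. (12), we get

$$
\ln|u_k(z)|\le U_{z-\mu}(w_k)-t(\chi(w_k)-\bar\chi)+CG^{3/4}.\tag{22}
$$

For $k\ge1$ we also get $\phi(w_k)\le U_w(w_k)+CG^{3/4}$. Summing over these $k$ gives

$$
\tfrac12[I(\mu,\mu)-I(w,w)]=-I(w,w-\mu)-\tfrac12\|w-\mu\|^2\le-t\int(\chi-\bar\chi)\,dw+CG^{7/4}.\tag{23}
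$$

The nodes are separated. Indeed, $\phi$ has Lipschitz constant at most $G^2$, so the polynomial $\zeta\mapsto W_k(w_k+\zeta w_k^\perp)$ is bounded by $C|W_k(w_k)|$ for $|\zeta|\le G^{-2}$. By the Schwarz lemma it has no zero in $|\zeta|<G^{-2}/C$. Thus distinct nodes are at distance at least $G^{-2}/C$.

Consider $P=\sum_ka_kW_k$ with $a_0=1$ and $|a_k|\le G^{-5}$ for $k\ge1$. The caps of radius $2rG^{-5}$ about $w_1,\dots,w_r$ are disjoint, and on their boundaries $|P/W_0-1|\le\frac12$. By Rouché's theorem $P=\lambda Q_v$, with one point $v_k$ in each cap. Evaluation at $w_0$ gives $|\lambda|\le(1+CG^{-2})^r\le2$.

Now $\sum_mc_m(y)a^m=\lambda^MF(v,y)$. By Eq. (12), replacing $v$ by $w$ changes $I(v+y,v+y)$ by at most one. Equation (14) and Cauchy's estimate in $a_1,\dots,a_r$, which costs at most $G^{5M}$, give

$$
\ln|c_m(y)|\le-\tfrac\nu2I(w+y,w+y)+CG^{7/4}.\tag{24}
$$

Add Eq. (24), the bound (14) on $J(z,y)$, and Eq. (22) weighted by $m_k$. Then use Eq. (23) and the identity $\frac12[I(z,z)-I(\mu,\mu)]=I(z-\mu,\mu)-\frac12\|z-\mu\|^2$. The result is Eq. (20).

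Finally, the interpolation formula implies

$$
\ln|Q_z(x)|\le\ln|Q_w(x)|+\max_k\ln|u_k(z)|+\ln\Big(1+\sum_{k\ge1}d(x,w_k)^{-1}\Big).
$$

Apply $e^{2\tau\Delta}$. Since $1/d$ is integrable, Jensen's inequality bounds the last term by $C\ln G$. Equation (22) and $\chi\ge0$ then give Eq. (21). ∎

We can now **count the states seen in a region**. For smooth $\chi>0$ and a configuration $z$ in $A$, define

$$
\Lambda(z)=G\bar\chi+\sum_if(\chi(z_i)).
$$

**Lemma 3.** *There are at most $e^{CG^{7/8}}$ disjoint cells $b$, and projections $\Pi_b$ onto spaces of functions supported in $b$, such that for every $z\in b$ and every state*

$$
\mathrm{rank}\,\Pi_b\le e^{\Lambda(z)+CG^{7/8}},\qquad\mathrm{Tr}\,\rho_A\Big(1-\sum_b\Pi_b\Big)\le CG^{-4}.\tag{25}
$$

*Proof.* Divide the sphere into at most $CG^{3/4}$ pieces of diameter at most $G^{-3/8}$. Take the cells of Lemma 1 with $L=2\ln G$, and refine them by recording the particle number in each piece. There are at most $\exp(CG^{3/4}\ln^2G)$ refined cells. For $r=0$ we keep the vacuum.

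For any other cell $b$, choose $z_b\in b$ and apply Lemma 2 with $\mu=z_b$. If $z\in b$, then $|U_{z-\mu}|\le CG^{3/4}$ by Eq. (12). Equation (21) gives $I(z-w,y)\le(N-r)t\bar\chi+CG^{7/4}$. Since $M+\nu N=G+\nu-1$, Eq. (20) becomes

$$
\ln|c_m(y)u(z)^mJ(z,y)|\le-t\left[\sum_{k=0}^r(m_k+\nu)\chi(w_k)-G\bar\chi\right]+CG^{7/4}.\tag{26}
$$

Call $m$ *light* if the square bracket is at most $C_2G^{7/8}$. For $C_2$ large, each of the other terms is at most $e^{-G^{7/4}}$ in modulus, and there are at most $e^{CG}$ of them. Dropping them in all cells changes $\Psi$ by at most $e^{CG-G^{7/4}}$ in norm.

Next replace $X(z,y)$ by $X(z_b,y)$, and discard the configurations that lie in no cell. By Lemma 1, the total change has squared norm at most $CG^{-4}$. For each $y$, what remains on $b$ lies in the span of the functions $1_b(z)J(z)u(z)^m$ with $m$ light. This span depends on neither $y$ nor $\Psi$, and we let $\Pi_b$ project onto it.

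The number of light $m$ is at most

$$
e^{G\bar\chi+C_2G^{7/8}}\prod_{k=0}^r\sum_{j\ge0}e^{-(j+\nu)\chi(w_k)}=\exp\left\{G\bar\chi+\sum_{k=0}^rf(\chi(w_k))+C_2G^{7/8}\right\}.
$$

By Eq. (21), $\sup U_{z-w}\le Ct$ on $b$. Equation (13) with $\psi=f(\chi)$ lets us replace the sum over nodes by the sum over the $z_i$, with error $CG^{7/8}$. ∎

*Proof of Theorem 1.* Let $P_\alpha$ be mutually orthogonal projections of finite rank whose weights $p_\alpha=\mathrm{Tr}\,\rho_AP_\alpha$ sum to one. Positivity of the relative entropy gives

$$
S(\rho_A)\le\sum_\alpha p_\alpha\ln\frac{\mathrm{rank}\,P_\alpha}{p_\alpha}.\tag{27}
$$

We use the $\Pi_b$, together with further projections for the tail. Let $T_0=\sum_b\Pi_b$. Let $T_j$ project onto the span of the ranges of $T_{j-1}$ and $R_{2\ln G+j}$. By Eqs. (18) and (25), $T_j-T_{j-1}$ has weight at most $CG^{-4}e^{-2j}$ and rank at most $e^{CGj^2}$. The weights sum to one, and the tail contributes at most $C$ to Eq. (27).

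For the $\Pi_b$, the terms $-p_b\ln p_b$ total at most $CG^{7/8}$, by the bound on the number of cells. The weights $p_b$ differ from the probabilities of the cells by at most $CG^{-4}$ in total, and $|\Lambda|\le CG$. Equation (25) therefore gives $S(\rho_A)\le\langle\Lambda\rangle_\rho+CG^{7/8}$, which is Eq. (6). ∎

The same basis shows that **the bound is attained**.

*Proof of Theorem 2.* Replacing $n$ by $(1-\epsilon)n+\epsilon\bar n$ and using a diagonal argument, we may assume that $n$ stays away from $0$ and $1/\nu$. Apply Lemma 2 with $r=N$, $\chi=0$ and $\mu=(N/\bar n)\,n\,dx$.

Choose a configuration $z^0$ whose particle numbers in the pieces of Lemma 3 differ from their $\mu$-masses by at most one. Equation (12) gives $|U_{z^0-\mu}|\le CG^{3/4}\ln G$. Then Eqs. (21) and (13) show that $w/G\to n\,dx$.

Partition the sphere into finitely many regions $A_a$ of positive area, and let $n_a$ be the mean of $n$ on $A_a$. The number of nodes in $A_a$ is $N_a=G|A_a|n_a+o(G)$. Choose integers $M_a=G|A_a|(1-\nu n_a)+o(G)$ with sum $M$. Let $\mathcal K$ be spanned by the linearly independent functions $u^mJ$ for which $m(A_a)=M_a$ for all $a$. Stirling's formula and concavity give

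$$
\ln\dim\mathcal K=\sum_a\ln\binom{M_a+N_a-1}{M_a}=G\sum_a|A_a|\mathcal S_h(n_a)+o(G)\ge G\sigma_n(S^2)-o(G).\tag{28}
$$

Let the diameters of the $A_a$ tend to zero slowly enough that this lower bound persists and that $\alpha=(m+\nu\mu)/G\to dx$, uniformly over the allowed $m$.

For fixed $s>2\tau$ we have $\kappa\le e^{s\Delta}\ln d+s/2$, and the kernel on the right is smooth and independent of $G$. Letting $G\to\infty$ and then $s\to0$ gives $\sup U_\alpha\le-\frac12+o(1)$. The mean of $U_\alpha$ tends to $-\frac12$, so $U_\alpha+\frac12\to0$ in $L^1$. Since $\mu\le CG\,dx$, we obtain, uniformly in $z$ and $m$,

$$
I(z-\mu,m+\nu\mu)=G\int(U_\alpha+\tfrac12)\,d(z-\mu)\le o(G^2).
$$

Summing Eq. (20) over the at most $e^{CG}$ allowed $m$ shows that every unit vector of $\mathcal K$ obeys

$$
|\Psi(z)|\le\exp\left\{-\tfrac\nu2\|z-\mu\|^2+o(G^2)\right\}.
$$

By Eq. (13), the occupation numbers of all states in $\mathcal K$ converge to $n$, uniformly. Equations (28) and (7) show that $\mathcal K$ is saturating.

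For any saturating sequence, subadditivity and Eq. (7) give $S(\rho_A)\ge S(\rho)-S(\rho_B)\ge G\sigma_n(A)-o(G)$. Together with Eq. (7) for $A$, this proves the second assertion. ∎

We turn to the **entanglement of random pure states**.

*Proof of Theorem 3.* Let $\omega$ be the normalized projector of the subspace, and $D$ its dimension. We first show that in the state $\omega$ the random measure $x/G$ of all the particles tends to $n\,dx$ in probability.

Apply Lemma 3 to the whole sphere. Since $\omega\le1/D$, the event $\Lambda(x)<\ln D-\epsilon G$ has probability at most $e^{CG^{7/8}-\epsilon G}+CG^{-4}$. Use this for a countable, uniformly dense set of functions $\chi$. By Eq. (10), any subsequential limit in law of $x/G$ is almost surely of the form $n'dx$, with $n'\le1/\nu$ and $\sigma_{n'}(S^2)\ge\sigma_n(S^2)$. Its expectation is $n\,dx$, so strict concavity forces $n'=n$ almost surely.

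The Haar average of $|\Psi\rangle\langle\Psi|$ is $\omega$. Hence $n_\Psi\to n$ in probability. Equations (6) and (10), with $S(\Psi_A)=S(\Psi_B)$, give the upper bound in Eq. (8).

For the lower bound, fix $\epsilon>0$ and choose $\chi$ with $\bar\chi+\int_Af(\chi)n\,dx\le\sigma_n(A)+\epsilon$. Let $\Pi_A$ be the sum of the $\Pi_b$ over the cells that contain a point with $\Lambda\le G(\sigma_n(A)+2\epsilon)$. Its rank is $D_A\le e^{G(\sigma_n(A)+3\epsilon)}$. The concentration just proved gives $\mathrm{Tr}\,\omega_A(1-\Pi_A)\to0$. Define $\Pi_B$ and $D_B$ in the same way.

Let a tilde denote projection by $\Pi_A\otimes\Pi_B$, without renormalization. Then $\mathbb E\|\Psi-\tilde\Psi\|^2\to0$. Also $\tilde\omega\le\Pi_A\otimes\Pi_B/D$, so $\tilde\omega_A\le D_B/D$ and $\tilde\omega_B\le D_A/D$.

As in Ref. [10], we use the identity $\mathbb E(|\Psi\rangle\langle\Psi|)^{\otimes2}=\frac D{D+1}(\omega\otimes\omega)(1+\mathrm{swap})$. Writing $\sigma$ for the minimum in Eq. (8), we find

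$$
\mathbb E\,\mathrm{Tr}\,\tilde\Psi_A^2\le\mathrm{Tr}\,\tilde\omega_A^2+\mathrm{Tr}\,\tilde\omega_B^2\le\frac{D_A+D_B}{D}\le e^{-G(\sigma-4\epsilon)}.\tag{29}
$$

At most $e^{G(\sigma-5\epsilon)}$ eigenvalues of $\Psi_A$ exceed $e^{-G(\sigma-5\epsilon)}$. By the Cauchy–Schwarz inequality their sum is at most

$$
\left(e^{G(\sigma-5\epsilon)}\,\mathrm{Tr}\,\tilde\Psi_A^2\right)^{1/2}+2\|\Psi-\tilde\Psi\|,
$$

which tends to zero in probability. Thus $S(\Psi_A)\ge(1-o(1))\,G(\sigma-5\epsilon)$ with probability tending to one. Since $\epsilon$ is arbitrary, Eq. (8) follows. ∎

As a first application, consider **thermal states**. Let $H$ be the compression of $\sum_iV(x_i)$ to $\mathcal H$, with $V$ continuous, and let $\rho\propto e^{-\beta H}$. This state maximizes $S(\rho)-\beta G\int Vn_\rho\,dx$. By Theorems 1 and 2, every limit of $n_\rho$ maximizes $\int(\mathcal S_h(n)-\beta Vn)\,dx$ at fixed $\bar n$, and the entropy converges to $\sigma_n(S^2)$ per state.

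The maximizer is unique. By Eq. (9) it is the fractal distribution (2) with $\xi=e^{\beta(V(x)-\mu_0)}$, where $\bar n$ fixes the chemical potential $\mu_0$. So the Gibbs states are saturating, and each region has entropy $G\sigma_n(A)+o(G)$. In particular, the mutual information between disjoint regions is $o(G)$, even when they touch.

The whole space $\mathcal H$ is saturating for the constant profile, by rotation invariance and Eq. (4). A random state of $\mathcal H$ therefore has the **Page curve**

$$
S(\Psi_A)/G\to\min\{|A|,|B|\}\,\mathcal S_h(\bar n),\tag{30}
$$

whatever the shape of $A$ and the value of $q$. For example, the self-dual class $h=\frac32$ at $\bar n=1$ has coefficient $\ln(3\sqrt3/2)$.

We also obtain the **largest possible entanglement** across a cut. Theorem 1 and concavity give an upper bound, and Theorems 2 and 3 attain it with a profile that is constant on each side:

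$$
\frac1G\max_{\Psi}S(\Psi_A)\to\max_{|A|a+|B|b=\bar n}\min\{|A|\mathcal S_h(a),\,|B|\mathcal S_h(b)\},\qquad 0\le a,b\le1/\nu .\tag{31}
$$

The maximum of $\mathcal S_h$ occurs at $\xi=1$. It equals $-\ln\Theta_*$, where $\Theta_*\in(0,1)$ solves $\Theta_*^{\nu}+\Theta_*=1$. No state has entropy above $-G|A|\ln\Theta_*+o(G)$ in $A$, and pure states reach this value when $|A|$ is small enough. With $\varphi$ the golden ratio, the constant $-\ln\Theta_*$ is $\ln2$ for fermions, $2\ln\varphi$ for the class $h=\frac32$, and $\ln\varphi$ for the quasihole states of the bosonic Laughlin liquid with exponent $\nu=2$.

Several earlier results are close to ours. The exclusion thermodynamics of lowest Landau level anyons was derived from the exact spectrum in a harmonic trap [5]. That calculation concerns the whole system. The bound $n\le1/\nu$ in Theorem 1 is the macroscopic form of the incompressibility estimate of Lieb, Rougerie and Yngvason [11], who prove it in the plane on smaller scales.

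Quasihole counting has been used for the ranks of particle and orbital partitions of Laughlin states [12], and for their real-space entanglement spectra [13]. Exact ranks cannot give Eq. (7). For integer $\nu=q$, analyticity makes them independent of the size of $A$ as long as both sides contain open sets.

Asymptotics of local entropies are known for free Fermi gases [14], and thermal bounds on entanglement are known for finite-range Hamiltonians [15]. Page curves have been found for lattice systems with constraints or conserved charges [16], and for fusion spaces of anyon chains [17]. In those systems the Hilbert space is a sum of tensor products of known finite dimensions, and Lemma 3 replaces that structure here. We know of no earlier proof of Eqs. (7), (8) or (31) for mobile anyons or for Laughlin quasihole states.

In conclusion, the fractal von Neumann entropy is the largest entropy per state that fractons in the lowest Landau level can have in a region at a given occupation number. It is attained at every profile, and it fixes both the typical and the maximal entanglement entropy. Our results concern the leading order in $G$, and we do not claim that the exponent $7/8$ is optimal. They do not cover higher Landau levels or zero magnetic field. It remains to find the boundary correction to Eq. (30), and to see whether it depends on the flux attachment $q$.

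---

[1] W. da Cruz, *Fractal von Neumann entropy*, arXiv:cond-mat/0201489.

[2] F. D. M. Haldane, Phys. Rev. Lett. **67**, 937 (1991); Y.-S. Wu, Phys. Rev. Lett. **73**, 922 (1994).

[3] A. K. Rajagopal, Phys. Rev. Lett. **74**, 1048 (1995).

[4] W. da Cruz and S. Shelly Sharma, arXiv:quant-ph/0310064.

[5] A. Dasnières de Veigy and S. Ouvry, Phys. Rev. Lett. **72**, 600 (1994); S. Ouvry, arXiv:0712.2174.

[6] S. Ouvry and A. P. Polychronakos, arXiv:1908.10368.

[7] R. B. Laughlin, Phys. Rev. Lett. **50**, 1395 (1983); F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).

[8] L. Greengard and V. Rokhlin, J. Comput. Phys. **73**, 325 (1987).

[9] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields* (Springer, 1997).

[10] E. Lubkin, J. Math. Phys. **19**, 1028 (1978); S. Popescu, A. J. Short and A. Winter, Nature Phys. **2**, 754 (2006).

[11] E. H. Lieb, N. Rougerie and J. Yngvason, arXiv:1701.09064.

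[12] O. S. Zozulya, M. Haque, K. Schoutens and E. H. Rezayi, arXiv:0705.4176; M. Hermanns, A. Chandran, N. Regnault and B. A. Bernevig, arXiv:1009.4199.

[13] J. Dubail, N. Read and E. H. Rezayi, Phys. Rev. B **85**, 115321 (2012); A. Sterdyniak, A. Chandran, N. Regnault, B. A. Bernevig and P. Bonderson, Phys. Rev. B **85**, 125308 (2012).

[14] H. Leschke, A. V. Sobolev and W. Spitzer, arXiv:1501.03412 and arXiv:2007.06316.

[15] S. J. Garratt and D. A. Abanin, arXiv:2604.14143.

[16] D. N. Page, Phys. Rev. Lett. **71**, 1291 (1993); S. C. Morampudi, A. Chandran and C. R. Laumann, arXiv:1810.04157; Y. Yauk, R. Patil, Y. Zhang, M. Rigol and L. Hackl, arXiv:2310.19862; E. Bianchi, P. Donà and E. Muiño, arXiv:2604.26141.

[17] Y. Yauk, L. Hackl and A. Hahn, arXiv:2603.25789.
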